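\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}[1]{#1\mathord{\downarrow}}
\newcommand{\Lang}[1]{\mathsf{L}(#1)}
\newcommand{\alphabet}{\mathsf{alph}}
\newcommand{\yield}[1]{\mathsf{yield}(#1)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wt}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Downward closures of indexed languages]{A short proof that downward closures of indexed languages are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deleting letters from the words of a language in all possible ways gives its
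downward closure, which is always regular. Zetzsche showed in 2015 that, for
classes closed under rational transductions, computing downward closures
amounts to deciding simultaneous unboundedness, and that this can be done for
indexed languages.

This note gives short proofs of both theorems. The main step turns an indexed
grammar for a subset of $a_1^*\cdots a_n^*$ into a context-free grammar with
the same unboundedness behavior. That grammar has four kinds of productions,
and its correctness takes one induction in each direction.
\end{abstract}

\maketitle

\section{Introduction}
A word belongs to the \emph{downward closure} $\dc{L}$ of a language $L$ if it
can be obtained by deleting letters from a word in $L$. Whatever $L$ is, some
finite automaton accepts $\dc{L}$~\cite{Higman,Haines}. The difficulty is to
find this automaton from a description of $L$.

Zetzsche~\cite{Zetzsche} proved two main theorems about this task. The first
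reduces it, for every class closed under rational transductions, to the
\emph{simultaneous unboundedness problem (SUP)}: does a given language
$L\subseteq a_1^*\cdots a_n^*$ have words in which all $n$ letters occur
arbitrarily often? The second states that downward closures are computable for
Aho's \emph{indexed languages}~\cite{Aho}, which are the languages of pushdown
automata of order~2~\cite{Maslov}. Nearly all the work lies in deciding the SUP
for this class. The proof in~\cite{Zetzsche} passes through interval,
productive, partitioned, breadth-bounded, and scattered context grammars, and
it calls on the decidability of finiteness for indexed languages.

The second theorem has since been reproved in the course of obtaining stronger
results. Hague, Kochems, and Ong~\cite{HKO} treat \emph{higher-order pushdown
automata}, and Clemente, Parys, Salvati, and Walukiewicz~\cite{CPSW} treat
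\emph{recursion schemes}. Both lower the order step by step, working with trees
that have one branch per letter and using regular tests to account for
discarded branches. Other approaches use \emph{cost automata}~\cite{BCCP} or
\emph{intersection types}~\cite{Parys20}. Barozzini, Parys, and
Wr\'oblewski~\cite{BPW} give a simplified type system for safe schemes. Most
recently, Mandel, Mascle, and Zetzsche~\cite{MMZ} used \emph{semigroup
summaries} of stacks to construct, for an indexed language, a downward closure
automaton of optimal, triply exponential size.

This note proves the two theorems of~\cite{Zetzsche} in full, without these
extensions. To decide the SUP, we annotate each nonterminal with the set of
letters it will produce, write down one context-free grammar, and apply
Parikh's theorem. The proof needs no regular sets of stacks, no selection of
branches, no $\lambda$-terms, and no semigroups. Nor does it presuppose an
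algorithm for emptiness or finiteness of indexed languages.

Several of its ideas are known. Summarizing a derivation by the set of
nonterminals it leaves behind goes back to Aho's emptiness test~\cite{Aho}, and
our way of assembling index-free sentential forms is used by Ciobanu and
Zetzsche~\cite{CZ}. Counting branchings instead of letters, at a logarithmic
loss, comes from~\cite{HKO,CPSW} and from Parys's type systems
(see~\cite{Parys19}). The closest argument is the one for a single letter
in~\cite{BPW}, which counts duplications and keeps only the largest among
subderivations of equal type. With several letters, no subderivation need be
largest for all of them. This is why \cite{HKO,CPSW} follow several branches,
and \cite{BPW} too needs an extended type system in that case. What we add is
the observation that inside $a_1^*\cdots a_n^*$, a largest one does exist
(Lemma~\ref{comparable}), together with the direct construction that this
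permits.

\section{Basic notions and results}
For a word $w$, we write $|w|_a$ for the number of $a$'s in $w$ and
$\alphabet(w)$ for the set of its letters. If $u$ results from $v$ by deleting
letters, then $u$ is a \emph{subword} of $v$, written $u\preceq v$. Thus
$\dc{L}=\{u\mid u\preceq v\text{ for some }v\in L\}$. The \emph{Parikh image}
of $L\subseteq X^*$ is the set of vectors $(|w|_a)_{a\in X}$ with $w\in L$. A
\emph{linear set} has the form $p_0+\N p_1+\cdots+\N p_m$ with
$p_0,\ldots,p_m\in\N^X$, and $p_1,\ldots,p_m$ are its \emph{periods}.

A \emph{rational transduction} is the input--output relation of a
nondeterministic finite-state transducer. A language class $\cC$ is a
\emph{full trio} if from $L\in\cC$ and a transducer, one can compute a
representation in $\cC$ of the image of $L$. Downward closures are
\emph{computable} for $\cC$ if from $L\in\cC$, one can compute a finite
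automaton for $\dc{L}$.

We use three classical results.
\begin{description}
\item[Higman's lemma~\cite{Higman}] Every infinite sequence $w_1,w_2,\ldots$ of
words over a finite alphabet has $w_i\preceq w_j$ for some $i<j$.
\item[Parikh's theorem~\cite{Parikh}] From a context-free grammar, one can
compute finitely many linear sets whose union is the Parikh image of its
language.
\item[Aho's closure theorem~\cite{Aho}] The class of indexed languages is a
full trio.
\end{description}

\subsection*{The simultaneous unboundedness problem}
Call $L\subseteq\{a_1,\ldots,a_n\}^*$ \emph{simultaneously unbounded} if for
every $k\in\N$, some $w\in L$ satisfies $|w|_{a_i}\ge k$ for all $i$. The
\emph{SUP for $\cC$} asks whether a given language $L\subseteq a_1^*\cdots
a_n^*$ from $\cC$ has this property. For such $L$, the property is equivalent
to $\dc{L}=a_1^*\cdots a_n^*$.

\begin{theorem}[Zetzsche~\cite{Zetzsche}]\label{reduction}
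A full trio has computable downward closures if and only if it has a decidable
SUP.
\end{theorem}

The original proof is already short, and we keep its central device, the
transduction in the next lemma. In place of its enumeration of simple regular
expressions, we use a refinement loop in the manner of Valk and
Jantzen~\cite{VJ} and Goubault-Larrecq~\cite{GL}.

\begin{lemma}\label{inclusion}
Let $\cC$ be a full trio with a decidable SUP. Given $L\in\cC$ and a regular
language $R$, one can decide whether $R\subseteq\dc{L}$.
\end{lemma}
\begin{proof}
Take an automaton for $R$ that reads one letter per edge. For each state $q$,
compute a word $u_q$, possibly empty, that labels a path from $q$ to $q$ and
contains every letter occurring on any such path. There are finitely many
accepting paths
$\pi=(q_1\xrightarrow{b_1}q_2\xrightarrow{b_2}\cdots\xrightarrow{b_{n-1}}q_n)$
without a repeated state. For each of them and each $e\in\N^n$, the word
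\[ w_\pi(e)=u_{q_1}^{e_1}\,b_1\,u_{q_2}^{e_2}\cdots b_{n-1}\,u_{q_n}^{e_n} \]
belongs to $R$. Conversely, every $w\in R$ is a subword of some $w_\pi(e)$.
Indeed, follow an accepting run on $w$ up to its last visit to the initial
state, take one more edge, continue up to the last visit to the state just
reached, and so on. This gives a path $\pi$ and a factorization
$w=v_1b_1v_2\cdots b_{n-1}v_n$ in which $v_i$ labels a path from $q_i$ to
$q_i$, so that $v_i\preceq u_{q_i}^{|v_i|}$.

Hence $R\subseteq\dc{L}$ if and only if for every $\pi$, the language
\[ K_\pi=\{a_1^{e_1}\cdots a_n^{e_n}\mid w_\pi(e)\in\dc{L}\} \]
equals $a_1^*\cdots a_n^*$. Now $K_\pi$ is the image of $L$ under the
transducer that guesses a subword $w_\pi(e)$ of its input and outputs $a_i$ for
each copy of $u_{q_i}$. Moreover, $K_\pi=\dc{K_\pi}$. Each of these equalities
is therefore an instance of the SUP for $\cC$.
\end{proof}

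\begin{proof}[Proof of Theorem~\ref{reduction}]
An automaton for $\dc{L}$ can be compared with one for $a_1^*\cdots a_n^*$,
which decides the SUP. Conversely, assume that the SUP is decidable and let
$L\subseteq X^*$ be given. We maintain a regular language $R\supseteq\dc{L}$,
initially $X^*$. If $R\subseteq\dc{L}$, which Lemma~\ref{inclusion} decides, we
return $R$. Otherwise we find a word $w\in R\setminus\dc{L}$ by applying the
lemma to singletons. We remove from $R$ all $v$ with $w\preceq v$, none of
which is in $\dc{L}$, and repeat. No chosen word is a subword of a later one,
so the loop stops by Higman's lemma.
\end{proof}

The next section proves the second theorem.

\begin{theorem}[Zetzsche~\cite{Zetzsche}]\label{indexed}
From an indexed grammar $G$, one can compute a finite automaton for
$\dc{\Lang{G}}$.
\end{theorem}

\section{Indexed languages}
An \emph{indexed grammar} $G=(N,T,I,P,S)$ has disjoint finite sets $N$, $T$,
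$I$ of nonterminals, terminals, and index symbols, a finite set $P$ of
productions, and a start symbol $S\in N$. In a sentential form, each
nonterminal carries a stack $\sigma\in I^*$, its \emph{index}, written with the
top on the left. The productions have the following forms and effects, where
$A,B,C\in N$, $f\in I$, and $b\in T\cup\{\eps\}$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{\emph{push}}     & A\to Bf & \text{rewrites $A\sigma$ to $Bf\sigma$,}\\
\text{\emph{pop}}      & Af\to B & \text{rewrites $Af\sigma$ to $B\sigma$,}\\
\text{\emph{split}}    & A\to BC & \text{rewrites $A\sigma$ to $B\sigma\,C\sigma$,}\\
\text{\emph{terminal}} & A\to b  & \text{rewrites $A$, with empty index, to $b$.}
\end{array}
\]
The language $\Lang{G}$ consists of the words in $T^*$ derivable from $S$.

This is a normal form. The definitions in~\cite{HU,Zetzsche} allow $A\to w$ and
$Af\to w$ for any $w\in(N\cup T)^*$, and they differ in whether $A\to w$ with
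$w\in T^*$ requires an empty index. To convert either kind of grammar, add for
each $b\in T\cup\{\eps\}$ a nonterminal $E_b$ with productions $E_b\to b$ and
$E_bf\to E_b$ for all $f\in I$. Add also a nonterminal $Z$ whose only
production is $Z\to\eps$. In each original right-hand side $w$, replace every
terminal $a$ by $E_a$, append $E_\eps E_\eps$, and append $Z$ if an empty index
is required. Then break the productions into pops and splits using fresh
nonterminals.

In a \emph{derivation tree}, each node has a label in $NI^*$ and a production
that is applied to this label. The root is labeled $S$, the leaves are the
nodes with terminal productions, and the children of any other node are labeled
with the result of its production. For a node $x$, let $\yield{x}$ be the word
produced by the leaves of its subtree, from left to right. We abbreviate
$|\yield{x}|_a$ as $|x|_a$.

\begin{example}\label{powers}
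With the productions
\[ S\to Sf,\qquad S\to AA,\qquad Af\to B,\qquad B\to AA,\qquad A\to a, \]
the only terminal word derivable from $Af^m$ is $a^{2^m}$. The generated
language is $\{a^{2^m}\mid m\ge1\}$.
\end{example}

\subsection*{Overview}
By Parikh's theorem, no context-free grammar reproduces the letter counts in
Example~\ref{powers}. For the SUP, however, we can afford to lose an
exponential.

\begin{proposition}\label{main}
Let $T=\{a_1,\ldots,a_n\}$. From an indexed grammar $G$ over $T$ with
$\Lang{G}\subseteq a_1^*\cdots a_n^*$, one can construct a context-free grammar
$H$ over $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{sound} For each $z\in\Lang{H}$, there is a $w\in\Lang{G}$ with
$|z|_a\le|w|_a$ for all $a\in T$.
\item\label{complete} For each $w\in\Lang{G}$ with $\alphabet(w)=T$, there is a
$z\in\Lang{H}$ with $|w|_a\le 2^{|z|_a}$ for all $a\in T$.
\end{enumerate}
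\end{proposition}

\begin{proof}[Proof of Theorem~\ref{indexed}]
By Aho's closure theorem and Theorem~\ref{reduction}, it suffices to decide the
SUP. For $G$ and $H$ as in Proposition~\ref{main}, the language $\Lang{G}$ is
simultaneously unbounded if and only if $\Lang{H}$ is. Write the Parikh image
of $\Lang{H}$ as a finite union of linear sets. Then $\Lang{H}$ is
simultaneously unbounded if and only if in one of these sets, the sum of the
periods is positive in every coordinate.
\end{proof}

It remains to prove Proposition~\ref{main}. We construct $H$ in
Sections~\ref{sec:typed} and~\ref{sec:cfg}, prove \ref{sound} in
Section~\ref{sec:expand}, and prove \ref{complete} in
Section~\ref{sec:compress}.

\subsection{Typed grammars}\label{sec:typed}
A grammar is \emph{typed} if each nonterminal $A$ is assigned a \emph{type}
$\tau(A)\subseteq T$ such that
\begin{align*}
\tau(A)&=\tau(B)            &&\text{for all productions $A\to Bf$ and $Af\to B$,}\\
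\tau(A)&=\tau(B)\cup\tau(C) &&\text{for all productions $A\to BC$,}\\
\tau(A)&=\alphabet(b)       &&\text{for all productions $A\to b$.}
\end{align*}
In a derivation tree of a typed grammar, every node $x$ with nonterminal $A$
satisfies $\alphabet(\yield{x})=\tau(A)$.

To make $G$ typed, take a copy of each nonterminal for each subset of $T$, keep
all copies of productions that obey these equations, and start from the copy of
$S$ with type $T$. A derivation tree of $G$ can be annotated with types in
exactly one way, from the leaves upward. So the new grammar generates
$\{w\in\Lang{G}\mid\alphabet(w)=T\}$, and it suffices to prove
Proposition~\ref{main} for this grammar. From now on, $G$ is typed.

The following lemma is our only use of the hypothesis $\Lang{G}\subseteq
a_1^*\cdots a_n^*$.

\begin{lemma}\label{comparable}
If two nodes of a derivation tree have the same nonterminal, then the yield of
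one is a subword of the yield of the other.
\end{lemma}
\begin{proof}
This is clear if one node lies in the subtree of the other. Otherwise, the
yields are non-overlapping factors of a word in $a_1^*\cdots a_n^*$, and they
have the same set of letters. If this set contained $a_i$ and $a_j$ with $i<j$,
an $a_j$ in the left factor would precede an $a_i$ in the right one. So both
yields are empty or both are powers of the same letter.
\end{proof}

\subsection{Constructing the context-free grammar}\label{sec:cfg}
The nonterminals of $H$ are a start symbol $S'$ and the pairs
$\pair{A}{\Gamma}$ with $A\in N$ and $\emptyset\ne\Gamma\subseteq N$. Such a
pair stands for a derivation in $G$ from $A$ to a word $u\in N^+$, without
indices, such that $\alphabet(u)=\Gamma$. For $B,C\in N$, let $c_{B,C}$ be a
word that lists each letter of $\tau(B)\cap\tau(C)$ once. The productions of
$H$ are as follows, where $\Gamma$ and the $\Gamma_i$ range over the nonempty
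subsets of $N$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{h:stop} For each $A\in N$:
\[ \pair{A}{\{A\}}\to\eps. \]
\item\label{h:split} For each split production $A\to BC$:
\[ \pair{A}{\Gamma_1\cup\Gamma_2}\to c_{B,C}\,\pair{B}{\Gamma_1}\,\pair{C}{\Gamma_2}. \]
\item\label{h:push} For each push production $A\to Bf$ and all pop productions
$C_if\to D_i$ ($1\le i\le k$), where $k\ge1$ and $C_1,\ldots,C_k$ are pairwise
distinct:
\[ \pair{A}{\Gamma_1\cup\cdots\cup\Gamma_k}\to
   \pair{B}{\{C_1,\ldots,C_k\}}\,\pair{D_1}{\Gamma_1}\cdots\pair{D_k}{\Gamma_k}. \]
\item\label{h:start} For each $\Gamma$ all of whose members have a terminal
production:
\[ S'\to\pair{S}{\Gamma}. \]
\end{enumerate}
Since $k\le|N|$, there are finitely many productions. In words, $H$ outputs a
letter when both sides of a split are going to produce it. After a push, it
derives just one continuation for each $C_i$, however often $C_i$ occurs.

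In Example~\ref{powers}, where all types are $\{a\}$, let $\Gamma=\{A\}$. Both
$\pair{S}{\Gamma}$ and $\pair{B}{\Gamma}$ derive $a$, and \ref{h:push} gives
$\pair{S}{\Gamma}\to\pair{S}{\Gamma}\pair{B}{\Gamma}$. Thus $H$ derives $a^m$
where $G$ derives $a^{2^m}$.

\subsection{Expanding derivations}\label{sec:expand}
To pass from $H$ to $G$, we use the one continuation of $C_i$ at all its
occurrences. Write $\leadsto$ for derivability in $G$ without terminal
productions. Such a derivation remains valid if a symbol $f$ is placed at the
bottom of every index. For $u\in N^*$, let $\wt{u}_a$ be the number of
positions in $u$ whose nonterminal has $a$ in its type.

\begin{lemma}\label{expand}
If $\pair{A}{\Gamma}\Rightarrow_H^* z\in T^*$, then there is a $u\in N^+$ with
$A\leadsto u$, $\alphabet(u)=\Gamma$, and $\wt{u}_a\ge\wt{A}_a+|z|_a$ for all
$a\in T$.
\end{lemma}
\begin{proof}
We use induction on the length of the derivation and distinguish cases by its
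first production. For \ref{h:stop}, take $u=A$.

For \ref{h:split}, we have $z=c_{B,C}z_1z_2$, and induction gives $B\leadsto
u_1$ for $z_1$ and $C\leadsto u_2$ for $z_2$. The word $u=u_1u_2$ is as
required, because $\tau(A)=\tau(B)\cup\tau(C)$ implies
$\wt{B}_a+\wt{C}_a=\wt{A}_a+|c_{B,C}|_a$.

For \ref{h:push}, we have $z=z_0z_1\cdots z_k$. Induction gives $B\leadsto u_0$
for $z_0$, where $\alphabet(u_0)=\{C_1,\ldots,C_k\}$, and $D_i\leadsto u_i$ for
$z_i$, $1\le i\le k$. Obtain $u$ from $u_0$ by simultaneously replacing every
occurrence of each $C_i$ with $u_i$. Then $A\leadsto u$: push $f$, perform
$B\leadsto u_0$ on top of it, and continue each $C_if$ by $C_if\to D_i$ and
$D_i\leadsto u_i$. Since $\tau(C_i)=\tau(D_i)$, replacing one $C_i$ increases
$\wt{\cdot}_a$ by at least $|z_i|_a$. The $C_i$ are distinct and all occur in
$u_0$, so $\alphabet(u)=\Gamma_1\cup\cdots\cup\Gamma_k$ and
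\[ \wt{u}_a\ge\wt{u_0}_a+|z_1\cdots z_k|_a\ge\wt{B}_a+|z|_a=\wt{A}_a+|z|_a. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}\ref{sound}]
A derivation of $z\in\Lang{H}$ begins with \ref{h:start}. So Lemma~\ref{expand}
gives $S\leadsto u$ for a word $u\in N^+$ all of whose nonterminals have
terminal productions. Applying these yields a $w\in\Lang{G}$, and since $G$ is
typed, $|w|_a=\wt{u}_a\ge|z|_a$ for all $a\in T$.
\end{proof}

\subsection{Compressing derivation trees}\label{sec:compress}
To pass from $G$ to $H$, we keep for each $C_i$ a continuation with the longest
yield. Fix a derivation tree of $G$. An \emph{exit} of a node $x$ is a node in
the subtree of $x$, possibly $x$ itself, that has the same index as $x$ and
whose production is a pop or a terminal production. For a nonempty set $U$ of
nodes, let $\nu(U)$ be the set of their nonterminals and let
$\mu_a(U)=\max_{y\in U}|y|_a$.

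\begin{lemma}\label{compress}
For each node $x$ with label $A\sigma$, there are a nonempty set $U$ of exits
of $x$ and a word $z\in T^*$ such that
\[ \pair{A}{\nu(U)}\Rightarrow_H^* z
   \qquad\text{and}\qquad
   |x|_a\le 2^{|z|_a}\mu_a(U)\quad\text{for all $a\in T$}. \]
\end{lemma}
\begin{proof}
We use induction on the size of the subtree of $x$. If the production at $x$ is
a pop or a terminal production, take $U=\{x\}$ and $z=\eps$, using
\ref{h:stop}.

Suppose the production is $A\to BC$. Induction gives $U_1,z_1$ and $U_2,z_2$
for the children $x_1$ and $x_2$. Take $U=U_1\cup U_2$ and $z=c_{B,C}z_1z_2$,
using \ref{h:split}. If $a$ does not occur in $c_{B,C}$, then one of $|x_1|_a$
and $|x_2|_a$ is zero. Hence for every $a$,
\[ |x|_a=|x_1|_a+|x_2|_a\le 2^{|c_{B,C}|_a}\max\{|x_1|_a,|x_2|_a\}\le 2^{|z|_a}\mu_a(U). \]

Suppose the production is $A\to Bf$. Induction gives $U_0,z_0$ for the child
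$x_0$. Let $C_1,\ldots,C_k$ be the distinct members of $\nu(U_0)$. Among the
nodes of $U_0$ with nonterminal $C_i$, choose one, $y_i$, with the longest
yield. By Lemma~\ref{comparable}, the yields of the others are subwords of
$\yield{y_i}$. So this one choice achieves
\[ \mu_a(U_0)=\max_{1\le i\le k}|y_i|_a\qquad\text{for all $a\in T$}. \]
As an exit of $x_0$, the node $y_i$ has the nonempty index $f\sigma$, so its
production is a pop $C_if\to D_i$. Its child $x_i$ has the label $D_i\sigma$
and the same yield as $y_i$. Induction gives $U_i,z_i$ for $x_i$, and the exits
of $x_i$ are exits of $x$. Take $U=U_1\cup\cdots\cup U_k$ and $z=z_0z_1\cdots
z_k$, using \ref{h:push}. Then
\[ |x|_a=|x_0|_a\le 2^{|z_0|_a}\max_{1\le i\le k}|x_i|_a
   \le 2^{|z_0|_a}\max_{1\le i\le k}2^{|z_i|_a}\mu_a(U_i)
   \le 2^{|z|_a}\mu_a(U). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}\ref{complete}]
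Apply Lemma~\ref{compress} to the root of a derivation tree for $w$. The nodes
in $U$ have the empty index, so their productions are terminal. This means that
$z\in\Lang{H}$ by \ref{h:start}, and that $\mu_a(U)\le1$. Hence $|w|_a\le
2^{|z|_a}$ for all $a\in T$.
\end{proof}

\end{document}
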